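\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\swapnumbers
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newtheorem{exs}[defi]{Examples}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\laur}[1]{(\!(#1)\!)}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}

\title[Defining subrings in function fields over large fields]{Universally and existentially defining subrings in function fields over large fields}
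\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that in a regular function field in any number of variables over a non-archimedean local field $K$, every finitely generated $K$-subalgebra is universally definable. The same holds over every imperfect large field, and over large fields of characteristic not $2$ satisfying a finiteness condition on quadratic forms. Over imperfect large fields these algebras are also diophantine. In particular, for a non-archimedean local field $K$, the ring $K[T]$ is diophantine in $K(T)$ precisely when $K$ has positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A subset of a field $F$ is \emph{diophantine} if it is a coordinate projection of the set of solutions in $F$ of a finite system of polynomial equations over $F$. It is \emph{universally definable} if its complement is diophantine.

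Koenigsmann proved that $\zz$ is universally definable in $\qq$ \cite{Koe16}. Daans and Dittmann obtained an analogue for function fields in one variable $F$ over a global or non-archimedean local field $K$: all rings of $S$-integers are universally definable \cite[Theorem 5.7]{DD}. For $K$ local and $F/K$ regular, they deduced the same for finitely generated $K$-subalgebras with fraction field $F$ \cite[Theorem 5.11]{DD}. For local fields we remove the restriction to one variable, as well as the restriction on the fraction field. By a \emph{function field} we mean an arbitrary finitely generated field extension.

\begin{thm*}[Theorem \ref{T:main}]
Let $K$ be a non-archimedean local field and $F/K$ a function field.
\begin{enumerate}[$(1)$]
\item If $E$ is an intermediate field over which $F$ has transcendence degree $1$, then every ring of $S$-integers of $F/E$ is universally definable in $F$.
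\item If $F/K$ is regular, then every finitely generated $K$-subalgebra of $F$ is universally definable in $F$.
\end{enumerate}
\end{thm*}

For instance, the complement of $\qq_p[T_1,\dots,T_n]$ in $\qq_p(T_1,\dots,T_n)$ is diophantine for every $n$.

The results of \cite{DD} extend to large fields $K$ of finite positive $2$-dimension, under a non-vanishing condition and a linkage condition on Pfister forms. In characteristic not $2$ we replace linkage by an arbitrary bound on the dimension of certain anisotropic forms (Definition \ref{D:admissible}). For imperfect large fields we need no further hypothesis at all, and the conclusion is stronger.

\begin{thm*}[Theorems \ref{T:imperfect-algebras} and \ref{T:main}]
Let $K$ be an imperfect large field and $F/K$ a regular function field. Every finitely generated $K$-subalgebra of $F$ is both diophantine and universally definable in $F$, and every intermediate field is diophantine in $F$.
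\end{thm*}

This applies to $K=k\laur{s}$ for every field $k$ of positive characteristic, and to imperfect separably closed fields. It contrasts with two results of Koll\'ar \cite[Corollaries 1 and 2]{Kol}: if $K$ is uncountable, large and of characteristic $0$, then $K[T]$ is not diophantine in $K(T)$, and $K(T)$ is not diophantine in any proper finite extension. Koll\'ar raised the possibility that both statements hold over every field. By our theorem, both fail over $\ff_q\laur{s}$.

Let us compare with other work. Valuation rings of function fields in one variable over a large field $K$ are diophantine whenever $K(\sqrt{-1})$ is not algebraically closed \cite{BDD,Daa}, and \cite{BDD} also gives universal-existential definitions of rings of $S$-integers over many large fields. Recent preprints show that $\ff_q[T]$ is diophantine in $\ff_q(T)$ \cite{FpT}; see also \cite{PV}. Our arguments for large base fields are independent of these, and we do not revisit global base fields. One would like to have universal definability over all large $K$ with $K(\sqrt{-1})$ not algebraically closed. We achieve this for imperfect $K$, but only in part for perfect $K$; see Remark \ref{R:limits}.

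We now outline the proofs. As in \cite{BDD}, we solve equations by passing from $K$ to $K\laur{\eps}$ and applying local-global principles from \cite{CTPS}. If $K$ is imperfect of characteristic $p$, we attach to $y\in K(T)$ a cyclic algebra of degree $p$ which is non-split at \emph{every} finite pole of $y$. This persists over \'etale covers of the affine line. If $y$ is a polynomial, an explicit such cover splits the algebra. A norm argument then allows an induction on the number of variables.

In characteristic not $2$, we detect a pole of a function on a curve using the reciprocity exact sequence of \cite{DD}, by a formula which does not depend on the curve. To apply it in higher dimension, we must express existentially the restriction of a function to a curve. This rests on the vanishing of certain symbols, which we deduce from proper base change. Pfister forms were used to define valuations in higher dimension in \cite{DP}, there by means of arithmetic local-global principles.

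Section \ref{S:prelim} collects preliminaries. Sections \ref{S:cyclic} and \ref{S:imperfect} treat imperfect base fields, and Sections \ref{S:points} and \ref{S:reciprocity} treat characteristic not $2$. In Section \ref{S:algebras} we pass from integrally closed rings to arbitrary finitely generated algebras.

\section{Large fields, valuations, local-global principles}\label{S:prelim}

For a valuation $v$ on a field $F$, we write $\mc O_v$, $\mf m_v$, $vF$, $Fv$ and $F_v$ for its ring, maximal ideal, value group, residue field and henselisation. A valuation \emph{of $F/K$} is one trivial on $K$. The \emph{places} of a function field in one variable $F/E$ are its valuations with value group $\zz$. For a finite set $S$ of places, the ring of $S$-integers is $\mc O_S=\bigcap_{v\notin S}\mc O_v$. If $S\neq\emptyset$, then $S$ is the set of poles of some $t\in F$, and $\mc O_S$ is the integral closure of $E[t]$ in $F$.

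Diophantine sets are those defined by existential formulas with parameters. By using coordinates, we may let the quantifiers in such a formula range over a finite free algebra, such as $F[X]/(f)$ for a monic $f$ of fixed degree. In particular, if $F'/F$ is finite, a diophantine or universally definable subset of $F'$ meets $F$ in a set of the same kind. When defining an integral closure, we may therefore replace $F$ by a finite extension.

A field $K$ is \emph{large} if it is existentially closed in $K\laur{\eps}$. Equivalently, every integral $K$-variety with a smooth rational point has a dense set of rational points. Finite extensions of large fields are large, and so are non-trivially valued henselian fields; see \cite{Pop}. When $F\otimes_{K_0}K_1$ is a domain, we denote its fraction field by $FK_1$.

\begin{lem}\label{L:specialise}
Let $K_0$ be existentially closed in a field $K_1$, let $F/K_0$ be a field extension, and let $\varphi(X)$ be an existential formula with parameters in $F$. If some element of $K_1^\times$ satisfies $\varphi$ in $FK_1$, then some element of $K_0^\times$ satisfies $\varphi$ in $F$.
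\end{lem}
\begin{proof}
The extension $K_1/K_0$ is regular, so $FK_1$ is defined. After clearing denominators, we have a solution of a finite system of equations and inequations in $F\otimes_{K_0}A$, for a finitely generated $K_0$-algebra $A\subseteq K_1$. Given finitely many non-zero elements of $A$, there is a $K_0$-homomorphism $A\to K_0$ which kills none of them. Apply this to the given element of $K_1^\times$ and to the non-zero coordinates, in a $K_0$-basis of $F$, of the terms required to be non-zero.
\end{proof}

The next lemma is \cite[Theorem 2]{Koe02} in the case of one variable, and the idea of the proof is the same.

\begin{lem}\label{L:constants}
Let $K$ be large and algebraically closed in the function field $F/K$. Then $K$ is diophantine in $F$.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_n$ be a transcendence basis, and let $\Omega_i\subseteq\overline F$ be the algebraic closure of $K(t_j:j\neq i)$. Choose a smooth projective geometrically integral curve $\Gamma/K$ with a rational point $P_0$, whose genus exceeds that of the compositum of $F$ and $\Omega_i$ over $\Omega_i$ for each $i$. Then $\Gamma(F)\subseteq\Gamma(\Omega_i)$ for all $i$, so $\Gamma(F)=\Gamma(K)$.

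Let $f$ be a uniformiser at $P_0$, regular on an affine neighbourhood $\Gamma_0$. For $\lambda\in K$, the curve $f(P)=\lambda f(P')$ in $\Gamma_0\times\Gamma_0$ is smooth at $(P_0,P_0)$, with uniformiser $f(P')$. It therefore has a rational point with $f(P')\neq0$. Hence $K$ is the set of quotients $f(P)/f(P')$ with $P,P'\in\Gamma_0(F)$.
\end{proof}

\begin{lem}\label{L:intersection}
Let $F/K$ be a function field and $R\subseteq F$ a finitely generated $K$-subalgebra. The integral closure of $R$ in $F$ is a finite intersection of rings of $S$-integers of function fields in one variable $F/E$ with $K\subseteq E$.
\end{lem}
\begin{proof}
Choose a transcendence basis $t_1,\dots,t_n$ of $F/K$ such that $R$ is finite over $K[t_1,\dots,t_r]$, and let $E_i=K(t_j:j\neq i)$. The rings $E_i[t_i]$ for $i\leq n$ and $E_i[t_i^{-1}]$ for $i>r$ are integrally closed with fraction field $K(t_1,\dots,t_n)$, and their intersection is $K[t_1,\dots,t_r]$. By considering minimal polynomials, we see that an element is integral over $R$ if and only if it is integral over each of them.
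\end{proof}

We use the local-global principles of Colliot-Th\'el\`ene, Parimala and Suresh in the following form.

\begin{prop}\label{P:LGP}
Let $(k,u)$ be a complete $\zz$-valued field and $M/k$ a function field in one variable. Let $\mc W$ be the set of valuations $w$ on $M$ with $\mc O_w\cap k=\mc O_u$.
\begin{enumerate}[$(1)$]
\item A central simple $M$-algebra which splits over $M_w$ for all $w\in\mc W$ is split.
\item Suppose that $ku$ has characteristic not $2$. A quadratic form over $M$ of even dimension and trivial discriminant which is hyperbolic over $M_w$ for all $w\in\mc W$ is hyperbolic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v$ be a $\zz$-valuation on $M$. It vanishes on $1+\mf m_u$, since this group is divisible by some prime. Thus $\mf m_u\subseteq\mc O_v$, and as $v$ has rank one, $\mc O_u\subseteq\mc O_v$. So either $v\in\mc W$, or $v$ is trivial on $k$. In the latter case $Mv/k$ is finite, and composing $v$ with the prolongation of $u$ to $Mv$ gives a henselian valuation on the $v$-adic completion of $M$. In both cases this completion contains $M_w$ for some $w\in\mc W$.

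Part (1) now follows from \cite[Theorem 4.3]{CTPS}, applied to $\mathrm{PGL}_n$ and a regular projective model of $M$: an algebra which splits over all such completions is split.

For (2), the anisotropic part of the form has dimension $0$ or at least $4$. By \cite[Theorem 3.1]{CTPS}, a form of dimension at least $3$ which is isotropic over all such completions is isotropic. That theorem is stated for smooth geometrically integral curves. We reduce to this case by taking the full constant field and making a purely inseparable constant extension, which has odd degree and so preserves anisotropy.
\end{proof}

\section{Cyclic algebras in positive characteristic}\label{S:cyclic}

In this section all rings have characteristic $p>0$. For an element $g$ and a unit $c$ of a commutative ring $M$, let $[g,c)$ be the $M$-algebra with generators $i,j$ and relations
\[ i^p-i=g,\qquad j^p=c,\qquad ji=(i+1)j. \]
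If $M$ is a field, this algebra is central simple of degree $p$. It splits if and only if $c$ is a norm from $M[i]$. Norms from finite splitting fields of a central simple algebra are reduced norms. See \cite{GS} for these facts.

\begin{lem}\label{L:nonsplit}
Let $(M,v)$ be a $\zz$-valued field, $r\in\{2,3\}$ and $x_1,\dots,x_r\in\mc O_v$. Suppose that there are $C\in\nat$ and derivations $\partial_1,\dots,\partial_r$ of $M$ such that
\[ \partial_\mu x_\nu=\delta_{\mu\nu}\quad\text{and}\quad v(\partial_\mu f)\geq v(f)-C\ \text{ for all } f\in M. \]
Let $x\in M$ with $v(x)<-3pC$. Then $A=[x_1x^p,x_2)$ is a division algebra. If $r=3$, then $x_3$ is not a reduced norm of $A$.
\end{lem}
\begin{proof}
The coefficient of $X^k$ in a polynomial $f(X)$ of degree less than $p$ equals $\sum_{h<p-k}(-X)^hf^{(h+k)}(X)/(h!\,k!)$. Applying this in each variable, we obtain
\begin{equation}\label{E:coefficients}
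v(z_I^p)\geq v(f)-3pC\qquad\text{whenever } f=\sum_{I\in\{0,\dots,p-1\}^r}z_I^p\,x_1^{I_1}\cdots x_r^{I_r}.
\end{equation}
Put $\lambda=x^{-1}$ and $\iota=\lambda i$. Then $\iota^p-\lambda^{p-1}\iota=x_1$ and $j\iota=(\iota+\lambda)j$. Let $\xi=\sum_{k,l<p}z_{kl}\iota^kj^l$ be a non-zero element of $A$, and put $\eta=p\min v(z_{kl})$.

The reduced norm of $\xi$ is the determinant of left multiplication by $\xi$ on $A$, viewed as a right vector space over the maximal subfield $M(j)$ with basis $1,\iota,\dots,\iota^{p-1}$. The matrix entries are linear forms in the $z_{kl}$, whose coefficients are universal polynomials over $\ff_p$ in $\lambda,x_1,j$. If we set $\lambda=0$ in these polynomials, we get multiplication in a commutative algebra with $\iota^p=x_1$, where the determinant is the $p$-th power map. Hence
\[ \Nrd(\xi)=f_0+\lambda G,\qquad f_0=\sum z_{kl}^px_1^kx_2^l, \]
where $G$ is a form of degree $p$ in the $z_{kl}$ with coefficients in $\ff_p[\lambda,x_1,j]$. Prolonging $v$ to $M(j)$, we find $v(\lambda G)>3pC+\eta$.

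If $\Nrd(\xi)$ were $0$ or $x_3$, then $f=f_0$ or $f=f_0-x_3$, respectively, would have value greater than $3pC+\eta$. By \eqref{E:coefficients} this would give $\eta>\eta$.
\end{proof}

\begin{lem}\label{L:localsplit}
Let $(M,w)$ be a henselian valued field and $g,\mu\in M$ with $w(\mu)>0$ and $w(\mu g^2)>0$. Then $[g,1-\mu)$ splits.
\end{lem}
\begin{proof}
If $w(g)>0$, then $X^p-X-g$ has a root. Suppose $w(g)\leq0$. The norm of $1+zi^{p-1}$ from $M[i]$ is $1+\sum_{k=1}^ps_kz^k$, where $s_k$ is the $k$-th elementary symmetric function of the elements $(i+a)^{p-1}$, $a\in\ff_p$. We have $s_1=-1$ and $w(s_k)\geq kw(g)$. For $z=\mu Z$, this norm equals $1-\mu$ provided that
\[ Z-1=\sum_{k=2}^ps_k\mu^{k-1}Z^k. \]
Since $w(s_k\mu^{k-1})\geq(k-1)w(\mu g^2)>0$ for $k\geq2$, Hensel's Lemma gives a solution.
\end{proof}

\begin{prop}\label{P:split}
Let $(k,u)$ be a complete $\zz$-valued field, $c\in\mc O_u^\times$, and $L$ a finite extension of the rational function field $k(t)$. Let $x\in L$ be integral over $k[t]$. If $q$ is a sufficiently large power of $p$ and $e\in k$ has sufficiently large value, then $[t(ex)^p,c)$ splits over $L[X]/(X^p-X-ct^{pq})$.
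\end{prop}
\begin{proof}
Write $x^r+a_1x^{r-1}+\dots+a_r=0$ with $a_h\in k[t]$ of degree at most $D$. Take $e$ with $e^ha_h\in\mf m_u[t]$ for all $h$, and $q>2(1+pD)$. Put $g=t(ex)^p$. Let $M=L(\beta)$, with $\beta^p-\beta=ct^{pq}$, be a field factor of the given algebra. By Proposition \ref{P:LGP}, it suffices to split $[g,c)$ over $M_w$ for each valuation $w$ with $\mc O_w\cap k=\mc O_u$.

If $w(t)\geq0$, then $w(ex)>0$. So $w(g)>0$, and the algebra splits.

If $w(t)<0$, then $w(ex)\geq Dw(t)$, so $w(g)\geq(1+pD)w(t)$. Furthermore $w(\beta)=qw(t)$, and
\[ c=(\beta t^{-q})^p(1-\mu)\qquad\text{with }\mu=\beta^{1-p}. \]
The choice of $q$ gives $w(\mu)>0$ and $w(\mu g^2)>0$, so Lemma \ref{L:localsplit} applies.
\end{proof}

\section{Imperfect base fields}\label{S:imperfect}

Throughout this section, $K$ is an imperfect large field of characteristic $p$, and $F/K$ is a function field of transcendence degree $n\geq1$. The letter $q$, with or without decorations, denotes a power of $p$.

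We will twice use the following reduction. Let $t_1,\dots,t_n$ be a transcendence basis. The normal closure of $F/K(t_1,\dots,t_n)$ is Galois over a finite purely inseparable extension of $K(t_1,\dots,t_n)$. Adjoining $p$-power roots of the $t_i$ and of finitely many constants, we find a finite extension $F'/F$ and some $q_0$ such that
\begin{equation}\label{E:Galois}
F'\text{ is Galois over }K'(t_1^{1/q_0},\dots,t_n^{1/q_0}),
\end{equation}
where $K'$ is the algebraic closure of $K$ in $F'$. The field $K'$ is again large and imperfect.

Eisentr\"ager and Shlapentokh proved that the set of pairs $(y,y^q)$ is diophantine in every function field in one variable of characteristic $p$, over an arbitrary constant field \cite[Section 5]{ES}. This applies to $F$. A standard argument makes the exponents agree.

\begin{lem}\label{L:Frobenius}
For every $r$, the set of all tuples $(y_1,\dots,y_r,y_1^q,\dots,y_r^q)$, with $y_i\in F$ and $q$ arbitrary, is diophantine.
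\end{lem}
\begin{proof}
Fix $t\in F$ transcendental over $K$. It suffices to express $y'=y^q$ existentially in terms of $y$, $y'$ and $\tau=t^q$. We require that $y'=y^{q'}$, $\tau y'=(ty)^{q_1}$ and $(\tau+1)y'=((t+1)y)^{q_2}$ for some $q',q_1,q_2$. For $y\neq0$ this gives
\[ t^{q-q_1}=y^{q_1-q'},\qquad (t+1)^{q-q_2}=y^{q_2-q'}. \]
If $q'\in\{q_1,q_2\}$, then $q=q'$. Otherwise the multiplicative independence of $t$ and $t+1$ forces $q=q_1$. In both cases $y'=y^q$.
\end{proof}

\begin{thm}\label{T:closure}
For every intermediate field $E$ of $F/K$ and every $t\in F$, the integral closure of $E[t]$ in $F$ is diophantine.
\end{thm}
\begin{proof}
For a transcendence basis $t_1,\dots,t_n$, let $E_m$ be the algebraic closure of $K(t_1,\dots,t_m)$ in $F$, and let $B_m$ be the integral closure of $E_{m-1}[t_m]$ in $F$. The ring in the statement is one of these for a suitable basis. By \eqref{E:Galois} we may assume that $F/K(t_1,\dots,t_n)$ is separable and $E_0=K$.

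We show by induction that all $E_m$ and $B_m$ are diophantine. Lemma \ref{L:constants} covers $E_0$, and $E_m$ is the fraction field of $B_m$. So let $m\geq1$ and consider $B_m$. From now on write $E=E_{m-1}$, $L=E_m$ and $t=t_m$. The extension $L/E$ is regular. Fix $c\in K\setminus K^p$; by separability $c\notin E^p$.

If $m\geq2$, fix a maximal ideal $\mf p$ of the Dedekind domain $B_{m-1}$ whose residue field is separable over $E_{m-2}$. Let $u$ be the corresponding $\zz$-valuation on $E$. The ring $\mc O_u=\{z/(1+z')\mid z\in B_{m-1},\,z'\in\mf p\}$ is diophantine by induction, and hence so is
\[ \Pi=\{b\in E\mid u(b)=1\}. \]
As $c$ is not a $p$-th power in $Eu$, the non-zero elements of $E^p(c)$ have value in $p\zz$. So $c$ and $b$ are $p$-independent in $E$ for every $b\in\Pi$.

Let $N$ be a positive integer, to be chosen below. Let $\mc D$ be the set of $y\in F$ for which there exist $e\in E^\times$ and $q$ such that the algebra
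\[ A=[t(ey^N)^p,c)\quad\text{over}\quad F[X]/(X^p-X-ct^{pq}) \]
has the following property:
\begin{itemize}
\item if $m=1$, it is a matrix algebra;
\item if $m\geq2$, some $b\in\Pi$ is a reduced norm of $A$.
\end{itemize}
The set $\mc D$ is diophantine by induction and Lemma \ref{L:Frobenius}. We claim that $\mc D=B_m$.

\emph{The inclusion $B_m\subseteq\mc D$.} Let $y\in B_m$. If $m=1$, apply Proposition \ref{P:split} to $x=y^N$ over $k=K\laur{\eps}$, and then Lemma \ref{L:specialise}.

If $m\geq2$, apply Proposition \ref{P:split} over the completion $k$ of $(E,u)$, choosing $e\in E^\times$. Since $\mc O_u$ is excellent, the henselisation $E_u$ is existentially closed in $k$ \cite{Gre}. By Lemma \ref{L:specialise}, the algebra splits over $LE'[X]/(X^p-X-ct^{pq})$ for some finite extension $E'/E$ inside $E_u$. Every norm from $E'$ to $E$ is therefore a reduced norm of $A$. One prolongation of $u$ to $E'$ has ramification index and residue degree $1$. Take an element of $E'$ which is a uniformiser for this prolongation and a unit for all others. Its norm lies in $\Pi$, so $y\in\mc D$.

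\emph{The inclusion $\mc D\subseteq B_m$.} Let $P$ be one of the two polynomial rings
\[ E[t,t_{m+1},\dots,t_n],\qquad E[t,t_{m+1}^{-1},\dots,t_n^{-1}], \]
and let $B$ be its integral closure in $F$. The two rings $B$ intersect in $B_m$, so it suffices to show $\mc D\subseteq B$ for all large $N$.

Let $\theta\in B$ generate $F$ over the fraction field of $P$, and let $\Delta\in P$ be the discriminant of its minimal polynomial $f$. Then $\Delta B\subseteq P[\theta]$ and $\Delta/f'(\theta)\in B$. Hence any derivation $\partial$ of $F$ with $\partial P\subseteq P$ satisfies $\Delta\partial(P[\theta])\subseteq B$, and so $\Delta^2\partial B\subseteq B$. Put $C=1+2\max_v v(\Delta)$, where $v$ runs over the $\zz$-valuations given by the height one primes of $B$. Choose $N>3pC$.

Let $y\in\mc D$, with witnesses $e$, $q$ and, if $m\geq2$, $b$. Suppose that $y\notin B$, so $v(y)<0$ for one of these valuations $v$. Let $\partial_1=\partial/\partial t$, trivial on $E$. Let $\partial_2$, and $\partial_3$ if $m\geq2$, be derivations of $E$ dual to $c$ and $b$, extended so as to vanish on $t_m,\dots,t_n$. These derivations preserve $P$.

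Let $M=F(\beta)$ with $\beta^p-\beta=ct^{pq}$. This equation is \'etale over $\mc O_v$. So $v$ extends to a $\zz$-valuation on $M$, whose ring is a localisation of $B[\beta]$. The $\partial_\mu$ extend uniquely to $M$, and $\partial_\mu\beta=-t^{pq}\partial_\mu c$. Thus $\Delta^2\partial_\mu$ preserves the valuation ring of $M$, and therefore lowers values by at most $1$. It follows that $\partial_\mu$ lowers values by at most $C$. As $v(ey^N)\leq-N<-3pC$, Lemma \ref{L:nonsplit}, applied to $(t,c)$ or $(t,c,b)$, contradicts the choice of the witnesses.
\end{proof}

\begin{cor}\label{C:imperfect-S}
Let $E$ be an intermediate field over which $F$ has transcendence degree $1$. Every ring of $S$-integers of $F/E$ is diophantine and universally definable in $F$.
\end{cor}
\begin{proof}
We may assume that $E$ is algebraically closed in $F$. Since $\mc O_\emptyset=\mc O_{\{v\}}\cap\mc O_{\{v'\}}$ for $v\neq v'$, we may also assume that $S$ is the non-empty set of poles of some $t$. By Theorem \ref{T:closure}, both $\mc O_S$ and the integral closure $B'$ of $E[t^{-1}]$ are diophantine. Hence so is
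\[ \mc O'=\bigcap_{v\in S}\mc O_v=\{z/(1+t^{-1}z')\mid z,z'\in B'\}. \]
Let $N$ be the sum of $[F:E(t)]$ and the genus of $F/E$. We claim that $x\notin\mc O_S$ if and only if
\[ (\mc O_S+x^N\mc O_S)\cap t^{-1}\mc O'\neq\{0\}, \]
which is a diophantine condition. If $x\in\mc O_S$, an element of this intersection has no poles and vanishes on $S$, so it is zero. If $x$ has a pole $w\notin S$, the intersection contains the Riemann--Roch space of the divisor $Nw-(t)_\infty$. This space is non-zero by Riemann's inequality.
\end{proof}

To descend from an integral closure to a polynomial ring, we combine a congruence with a degree bound, in the manner of the weak vertical method \cite{Shl}. Imperfection provides closed points of large degree at which the congruence can be expressed with a single constant.

\begin{thm}\label{T:imperfect-algebras}
If $F/K$ is regular, then every finitely generated $K$-subalgebra of $F$ and every intermediate field of $F/K$ is diophantine in $F$.
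\end{thm}
\begin{proof}
Intermediate fields are fraction fields of finitely generated subalgebras. Such a subalgebra is a finite module over $K[t_1,\dots,t_r]$, for a transcendence basis $t_1,\dots,t_n$ and some $r\leq n$. This polynomial ring is the intersection of $K[t_1,\dots,t_n]$ with its own integral closure in $F$. By Lemma \ref{L:intersection} and Corollary \ref{C:imperfect-S}, it thus suffices to define $K[t_1,\dots,t_n]$.

With $K'$ as in \eqref{E:Galois}, regularity gives $K'[t_1,\dots,t_n]\cap F=K[t_1,\dots,t_n]$. So we may assume that $F$ is Galois, of degree $h$ say, over $K(s_1,\dots,s_n)$, where $s_i^{q_0}=t_i$, and that $K$ is algebraically closed in $F$. By symmetry, it is enough to define
\[ R=K[s_1,\dots,s_{n-1},s_n^{q_0}]. \]
Let $P=K[s_1,\dots,s_n]$. Let $B$ and $B_i$ be the integral closures in $F$ of $P$ and of $K(s_j:j\neq i)[s_i^{-1}]$. These rings are diophantine. Fix $c\in K\setminus K^p$ and $q_1>\max(h,q_0)$. For $q\geq q_1$ put
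\[ \mf m_q=(s_1^q-c,\ s_2^q-s_1,\ \dots,\ s_n^q-s_{n-1})\subseteq P. \]
Then $P/\mf m_q=K(\xi)$, where $\xi$ is the class of $s_n$ and $\xi^{q^n}=c$. The monomials with all exponents less than $q$ map bijectively to the basis $1,\xi,\dots,\xi^{q^n-1}$. Consider the set of $x\in B$ such that, for some $q\geq q_1$,
\[ x\in s_i^{q/q_1}B_i\ \text{ for all }i\qquad\text{and}\qquad x^{q^n/q_0}\in K+\mf m_qB. \]
It is diophantine by Lemmas \ref{L:constants} and \ref{L:Frobenius}. It contains $R$, since $R$ maps into $K(\xi^{q_0})$.

Conversely, let $x$ and $q$ satisfy these conditions, and let $\sigma$ lie in the Galois group. A power of $x-\sigma x$ lies in $\mf m_qB$, so the norm of $x-\sigma x$ lies in $\mf m_q$. This norm has degree at most $hq/q_1<q$ in each $s_i$, so it is zero. Therefore $x\in P$, and $x$ has degree less than $q$ in each variable. The intermediate fields of $K(\xi)/K$ are the fields $K(\xi^{p^k})$, so the last condition places the class of $x$ in $K(\xi^{q_0})$. This means that $s_n$ occurs in $x$ only with exponents divisible by $q_0$, so $x\in R$.
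\end{proof}

\section{Pfister forms and rational points}\label{S:points}

In this section $K$ has characteristic not $2$, and $F/K$ is a function field. The first lemma is an instance of the principle that classes with disjoint supports have zero cup product.

\begin{lem}\label{L:symbol}
Let $f_0,\dots,f_n\in F$, and suppose that no valuation of $F/K$ is negative on all of them. Then
\[ (1+\eps f_0)\cup\dots\cup(1+\eps f_n)=0\quad\text{in }H^{n+1}(FK\laur{\eps},\zz/2). \]
\end{lem}
\begin{proof}
Let $X$ be a proper integral model of $F/K$ on which each $f_i$ is a morphism to $\mathbb P^1$, and put $Z_i=f_i^{-1}(\infty)$. Every point of $X$ is the centre of a valuation, so $\bigcap_iZ_i=\emptyset$. We regard $X$ as the closed fibre of $\mc X=X\times_KK[\![\eps]\!]$, an integral scheme with function field $FK\laur{\eps}$.

Let $j_i\colon\mc U_i\to\mc X$ be the open subscheme where $f_i$ is regular and $1+\eps f_i$ is invertible, so that $\mc U_i\cap X=X\setminus Z_i$. Let $k_i\colon\mc U_i\setminus X\to\mc U_i$ be the inclusion. The Kummer class of $1+\eps f_i$ in the \'etale cohomology group $H^1(\mc U_i,\zz/2)$ vanishes on the closed fibre. It therefore lifts to a class
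\[ \xi_i\in H^1(\mc U_i,k_{i!}\zz/2)=H^1(\mc X,\mc F_i),\qquad\mc F_i=Rj_{i*}k_{i!}\zz/2. \]
The stalks of $\mc F_i$ vanish on $X\setminus Z_i$. So the bounded below complex $\mc F=\mc F_0\otimes\dots\otimes\mc F_n$, with tensor products over $\zz/2$, restricts to zero on $X$. By proper base change over a henselian local ring \cite[Expos\'e XII]{SGA4},
\[ H^{n+1}(\mc X,\mc F)=H^{n+1}(X,\mc F|_X)=0. \]
Thus $\xi_0\cup\dots\cup\xi_n=0$. Its restriction to the generic point is the symbol in the statement.
\end{proof}

Suppose for the rest of this section that $K$ is large and contains a non-square $c$. For $\tau=(\tau_1,\dots,\tau_n)\in(F^\times)^n$, let $D(\tau)$ be the set of $z\in F$ for which there is $e\in K^\times$ such that the elements
\[ h_0=(1+ez)(1+cez),\qquad h_i=1+e\tau_i^{-1}\quad(1\leq i\leq n) \]
are non-zero and the Pfister form $\bigotimes_{i=0}^n\langle1,-h_i\rangle$ is isotropic. Detecting a pole through the square class of an element like $h_0$ is a familiar device; compare \cite{KR}.

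\begin{prop}\label{P:D}
\begin{enumerate}[$(1)$]
\item If $v(z)\geq0$ for every valuation $v$ of $F/K$ with $v(\tau_1),\dots,v(\tau_n)>0$, then $z\in D(\tau)$.
\item Let $v$ be a valuation of $F/K$ with $Fv=K$, such that $v(\tau_1),\dots,v(\tau_n)$ are positive and linearly independent in $vF/2vF$. Then $D(\tau)\subseteq\mc O_v$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $e=\eps$ in $FK\laur{\eps}$. The symbol of the Pfister form is a sum of two symbols, each of which vanishes by Lemma \ref{L:symbol}. By the Milnor Conjecture and the Arason--Pfister Hauptsatz \cite[Fact 16.2 and Theorem 23.7]{EKM}, the form is isotropic. Now apply Lemma \ref{L:specialise}.

(2) Suppose that $v(z)<0$. Then $h_0\in c(ez)^2(1+\mf m_v)$. So $\langle1,-h_0\rangle$ is anisotropic, and the non-zero elements it represents have value in $2vF$. The $2^n$ products of subsets of $h_1,\dots,h_n$ have distinct values modulo $2vF$. Hence the Pfister form is anisotropic.
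\end{proof}

Let $X$ be an integral affine $K$-variety with function field $F$, let $(t_1,\dots,t_n)\colon X\to\mathbb A^n$ be finite and surjective, and let $X^\circ$ be the locus where this morphism is \'etale. For $Q\in X^\circ(K)$ put $\tau_i=t_i-t_i(Q)$, so that $\mc O_{X,Q}\subseteq K[\![\tau_1,\dots,\tau_n]\!]$. Given a group ordering of $\zz^n$ in which $\nat^n$ is non-negative, taking the least exponent of a power series defines a valuation of $F/K$ with value group $\zz^n$ and residue field $K$. We call these the \emph{monomial valuations at $Q$}.

\begin{cor}\label{C:localrings}
Suppose that $K$ is algebraically closed in $F$. There are sets $D_Q\subseteq F$, for $Q\in X^\circ(K)$, such that $\{(Q,z)\mid z\in D_Q\}$ is diophantine and
\[ \mc O_{X,Q}\subseteq D_Q\subseteq\mc O_v\quad\text{for every monomial valuation $v$ at $Q$.} \]
\end{cor}
\begin{proof}
The ring $K[X]$ is integral over $K[\tau_1,\dots,\tau_n]$. So $K[X]\subseteq D(\tau)\subseteq\mc O_v$ by Proposition \ref{P:D}. Let $y_1,\dots,y_r$ generate $K[X]$, and let $D_Q$ consist of the quotients
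\[ \frac{z_0}{1+\sum_{j=1}^r(y_j-y_j(Q))z_j}\qquad\text{with }z_0,\dots,z_r\in D(\tau). \]
Both inclusions follow. The family is diophantine by Lemma \ref{L:constants}.
\end{proof}

\section{Reciprocity in families of curves}\label{S:reciprocity}

For a field $L$ of characteristic not $2$, let $I^dL$ be the $d$-th power of the fundamental ideal of its Witt ring.

\begin{defi}\label{D:admissible}
A field of characteristic not $2$ is \emph{admissible} if it has a finite extension $K$ with the following properties.
\begin{enumerate}[(i)]
\item The $2$-cohomological dimension $d=\cd_2K$ satisfies $1\leq d<\infty$.
\item There is $m\in\nat$ such that, for every function field in one variable $L/K$, every anisotropic form with class in $I^{d+1}L$ has dimension at most $m$.
\end{enumerate}
\end{defi}

The linkage hypothesis of \cite{DD} amounts to $m=2^{d+1}$. Properties (i) and (ii) pass to finite extensions, with the same $d$ and $m$.

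We need two reciprocity laws. Let $K$ be perfect of characteristic not $2$ and satisfy (i), and let $L/K$ be a regular function field in one variable. Then $I^{d+1}K=0$.
\begin{enumerate}[(R1)]
\item The sequence of residue and transfer maps
\[ I^{d+1}L\to\bigoplus_vI^d(Lv)\to I^dK \]
is exact, where $v$ runs over the places of $L/K$. The transfer $I^dK_1\to I^dK$ is surjective for every finite extension $K_1/K$. The residue map $I^{d+1}L_v\to I^d(Lv)$ is bijective. See \cite[Theorem 3.2, Lemma 3.8 and Proposition 2.3]{DD}.
\item Let $\omega\neq0$ be a differential of $L/K$ and $\varphi$ a non-degenerate quadratic form over $L$. At each place $v$, write $\omega=f\,d\pi$ for a uniformiser $\pi$, take the second residue form of $f\varphi$ with respect to $\pi$, and transfer it along the trace $Lv\to K$. The sum of these forms over all $v$ is zero in the Witt ring of $K$ \cite{GHKS}.
\end{enumerate}

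Until further notice, $K$ is perfect, large and of characteristic not $2$, satisfies (i) and (ii), contains $\sqrt{-1}$, and has an anisotropic $d$-fold Pfister form $\gamma$. Every perfect large admissible field has a finite extension of this kind \cite[Proposition 3.1]{DD}. By the surjectivity of transfers, all further finite extensions are again of this kind. Note that $K$ contains a non-square. We take $m$ even and at least $2^{d+1}$.

Let $L/K$ be a function field in one variable, $a=(a_1,\dots,a_m)\in(L^\times)^m$ and $y\in L$. Let $H(a;y)$ be the following statement: there is $e\in K^\times$ such that the elements
\[ a_j'=a_j(1+ey)(1+ea_jy) \]
are non-zero and the diagonal form $\langle a\rangle$ becomes isometric to the hyperbolic form $\langle1,\dots,1\rangle$ over $L[X_1,\dots,X_m]/(X_1^2-a_1',\dots,X_m^2-a_m')$.

\begin{lem}\label{L:H}
\begin{enumerate}[$(1)$]
\item If $H(a;y)$ holds and $v$ is a common pole of $y,a_1y,\dots,a_my$, then $\langle a\rangle$ is hyperbolic over $L_v$.
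\item Suppose that $\langle a\rangle$ has trivial discriminant, and is hyperbolic over $L_v$ whenever $v$ is a pole of one of $y,a_1y,\dots,a_my$. Then $H(a;y)$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $a_j'$ lies in $(ea_jy)^2(1+\mf m_v)$, so it is a square in $L_v$.

(2) By Lemma \ref{L:specialise} we may work over $LK\laur{\eps}$ and take $e=\eps$. Let $M$ be obtained from this field by adjoining square roots of the $a_j'$. Let $w$ be a valuation on $M$ lying over the $\eps$-adic valuation. If $w$ is non-negative on $y$ and all $a_jy$, then $a_j'/a_j\in1+\mf m_w$, so every $a_j$ is a square in $M_w$. Otherwise $w$ lies over a pole $v$ of one of these elements, and $M_w$ contains $L_v$. In both cases $\langle a\rangle$ is hyperbolic over $M_w$. We conclude by Proposition \ref{P:LGP}.
\end{proof}

Call a pair $(L,t)$ \emph{good} if $L$ is the function field of a smooth projective geometrically integral curve over $K$ which has a non-zero differential of even order at every place, and the pole divisor of $t\in L$ is a sum of an odd number of distinct rational places.

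\begin{prop}\label{P:curve}
There is a finite system $\Theta(x,t)$ of polynomial equations over $K$, in $x$, $t$ and further unknowns, some of which are required to lie in $K$, with the following property. For every good pair $(L,t)$ and every $x\in L$, the system $\Theta(x,t)$ is solvable in $L$ if and only if $x$ is not integral over $K[t]$.
\end{prop}
\begin{proof}
Diagonalise $\gamma$ and write $\gamma\perp t^{-1}\gamma\perp\langle1,\dots,1\rangle=\langle b_1,\dots,b_m\rangle$, with $b_j\in K^\times\cup K^\times t^{-1}$. Let $\Theta$ express that there are $\kappa\in K$ and $a\in(L^\times)^m$ such that $x'=x+\kappa t$ is non-zero and, for every $j$,
\[ t(a_j/b_j-1)\in D(t^{-1}),\qquad H\big(a;(a_j/x')^2\big),\qquad H\big(a;(a_jx')^{-2}\big). \]
These conditions can be written as a system of equations which does not depend on $L$. Let $S$ be the set of poles of $t$. Proposition \ref{P:D} gives $D(t^{-1})=\bigcap_{v\in S}\mc O_v$. So the first condition says that $a_j/b_j\in1+\mf m_v$ for all $v\in S$.

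Suppose that $\Theta(x,t)$ is solvable and $x\in\mc O_S$. Let $v\notin S$ be a place with $\mu=\max_j|v(a_j)|>0$. Since $v(x')\geq0$, one of the elements $y=(a_j^{\pm1}/x')^2$ satisfies $v(y)\leq-2\mu$. Then $v$ is a pole of $y$ and of all $a_iy$, so $\langle a\rangle$ is hyperbolic over $L_v$ by Lemma \ref{L:H}(1). At every other place outside $S$, all $a_j$ are units.

Apply (R2) to $\langle a\rangle$ and a differential of even order everywhere. The places outside $S$ contribute zero. At $v\in S$ we have $\langle a\rangle\cong\langle b\rangle$ over $L_v$. So the contribution of $v$ is a form similar to $\gamma$, whose class equals $[\gamma]$ because $I^{d+1}K=0$. As $|S|$ is odd and $2[\gamma]=0$, we obtain $[\gamma]=0$, a contradiction.

Conversely, suppose that $x$ has a pole $w\notin S$. Choose $\kappa$ such that $x'$ has a pole at every place of $S\cup\{w\}$. Choose a class in $I^d(Lw)$ with transfer $[\gamma]$. By (R1), some class in $I^{d+1}L$ has this residue at $w$, residue $[\gamma]$ at each place of $S$, and zero residue elsewhere. By (ii), it is represented by a form $\varphi$ of dimension $m$. This form has trivial discriminant. Over $L_v$ it is isometric to $\langle b\rangle$ if $v\in S$, and hyperbolic if $v\notin S\cup\{w\}$.

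Approximate the corresponding orthogonal bases at the places of $S$ by one basis over $L$, and orthogonalise it. This gives $\varphi\cong\langle a\rangle$ with $a_j/b_j\in1+\mf m_v$ for all $v\in S$. Multiplying the $a_j$ by squares of elements congruent to $1$ at $S$, we also arrange that $w(a_j)\in\{0,1\}$. At each place of $S\cup\{w\}$, the $a_j$ now have value $0$ or $1$, so the elements $y=(a_j^{\pm1}/x')^2$ and $a_iy$ have no pole there. Lemma \ref{L:H}(2) gives the remaining conditions.
\end{proof}

We now drop the standing assumptions on $K$.

\begin{thm}\label{T:admissible-S}
Let $K$ be large and admissible, $F/K$ a function field, and $E$ an intermediate field over which $F$ has transcendence degree $1$. Every ring of $S$-integers of $F/E$ is universally definable in $F$.
\end{thm}
\begin{proof}
By Corollary \ref{C:imperfect-S} we may assume that $K$ is perfect.

\emph{Reductions.} We replace $E$ by a finite extension, $F$ by the compositum, and $S$ by the set of places above it. We may thus assume that $F$ is the function field of a smooth projective geometrically integral curve $C/E$, of genus $g$ say, which has a non-zero differential of even order everywhere. We may also assume that the places in $S$, and as many further places as we need, are rational.

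For disjoint sets $T_1,T_2$ of places we have $\mc O_S=\mc O_{S\cup T_1}\cap\mc O_{S\cup T_2}$. So we may assume that $|S|$ is odd and greater than $2g$. By Riemann--Roch, some $t\in F$ has pole divisor $\sum_{v\in S}v$. Finally, after a finite extension of constants, $K$ satisfies the standing assumptions above, and $E$ is the function field of a smooth geometrically integral $K$-variety with a rational point.

Let $t_1,\dots,t_{n-1}$ be a separating transcendence basis of $E/K$, and put $t_n=t$. Let $X$ be the normalisation of $\mathbb A^n$ in $F$. Let $Y$ be a dense open subset of the normalisation of $\mathbb A^{n-1}$ in $E$. We take $Y$ so small that it is \'etale over $\mathbb A^{n-1}$, and that $C$, $S$, $t$ and the differential spread out over $Y$ with all the properties just listed. Then $Y(K)$ is dense. For $a\in Y(K)$, the fibre $X_a$ is a smooth affine curve. If $L_a$ denotes its function field, then $(L_a,t)$ is good and
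\[ [L_a:K(t)]=|S|=[F:E(t)]. \]

\emph{The definition.} Let $X^\circ$, $\tau_i$ and $D_Q$ be as in Corollary \ref{C:localrings}. Let $\mc D$ be the set of $x\in F$ for which there are a point $Q\in X^\circ(K)$ above $Y$ and values for the unknowns of $\Theta(x,t)$, such that:
\begin{itemize}
\item $x$ and all these values lie in $D_Q$, and the values required to lie in $K$ do so;
\item each polynomial of $\Theta$ takes a value in $\tau_1D_Q+\dots+\tau_{n-1}D_Q$.
\end{itemize}
This set is diophantine. We claim that $\mc D=F\setminus\mc O_S$.

Let $x\notin\mc O_S$. Its characteristic polynomial over $E(t)$ has a coefficient outside $E[t]$. For general $a\in Y(K)$, the restriction $x_a\in L_a$ is defined, and its characteristic polynomial over $K(t)$ has a coefficient outside $K[t]$. By Proposition \ref{P:curve}, the system $\Theta(x_a,t)$ has a solution in $L_a$. Lift it to the local ring of $X$ along $X_a$, leaving constants unchanged. Since $K$ is large, there is $Q\in X_a(K)\cap X^\circ$ at which $x$ and the lifts are regular. The ideal of $X_a$ in $\mc O_{X,Q}$ is generated by $\tau_1,\dots,\tau_{n-1}$. Hence $x\in\mc D$.

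Conversely, let $x\in\mc D$, witnessed by a point $Q$ above $a$. The monomial valuation at $Q$ for the lexicographic ordering has a coarsening $w$ with residue field $L_a$. Its residue map $\rho$ extends restriction to $X_a$, and so kills $\tau_1,\dots,\tau_{n-1}$. Since $D_Q\subseteq\mc O_w$, applying $\rho$ gives a solution of $\Theta(\rho(x),t)$. Hence $\rho(x)$ is not integral over $K[t]$.

Let $u$ be the restriction of $w$ to $E$. It has residue field $K$, and $w$ restricts to its Gauss extension on $E(t)$. As $[L_a:K(t)]=[F:E(t)]$, the valuation $w$ is the only prolongation of this Gauss extension to $F$. The minimal polynomial of $x$ over $E(t)$ therefore has coefficients in $\mc O_w$. If $x$ were in $\mc O_S$, these coefficients would lie in $E[t]\cap\mc O_w=\mc O_u[t]$, and $\rho(x)$ would be integral over $K[t]$. So $x\notin\mc O_S$.
\end{proof}

\section{Application to finitely generated algebras}\label{S:algebras}

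\begin{thm}\label{T:main}
Let $K$ be a large field which is imperfect or admissible, for instance a non-archimedean local field. Let $F/K$ be a function field.
\begin{enumerate}[$(1)$]
\item If $E$ is an intermediate field over which $F$ has transcendence degree $1$, then every ring of $S$-integers of $F/E$ is universally definable in $F$.
\item If $F/K$ is regular, then every finitely generated $K$-subalgebra of $F$ is universally definable in $F$.
\end{enumerate}
\end{thm}
\begin{proof}
For local fields, see Examples \ref{E:fields}. Part (1) combines Corollary \ref{C:imperfect-S} and Theorem \ref{T:admissible-S}.

For (2), let $R$ be the subalgebra and $B$ its integral closure in $F$, a finite $R$-module. By (1) and Lemma \ref{L:intersection}, the set $F\setminus B$ is diophantine. We may assume $B\neq R$. It suffices to find a diophantine set which meets $B$ in $B\setminus R$. We will test membership in $R$ by means of boundedly many Taylor coefficients. Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $K$; a subscript $\Omega$ denotes extension of scalars.

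\emph{Step 1: There is an ideal $I$ of finite codimension in $B_\Omega$ with $B\cap(R_\Omega+I)=R$.} Choose $R$-modules $R=M_0\subset\dots\subset M_s=B$ with $M_i/M_{i-1}\cong R/\mf p_i$ for prime ideals $\mf p_i$. A $K$-embedding $R/\mf p_i\to\Omega$ determines a maximal ideal $\mf m_i$ of $R_\Omega$. The class of an element $x\in M_i\setminus M_{i-1}$ does not lie in $\mf m_i(M_i/M_{i-1})_\Omega$. By the Artin--Rees Lemma there is $l$ such that, for all $i$,
\[ \mf m_i^l(B/M_{i-1})_\Omega\cap(M_i/M_{i-1})_\Omega\subseteq\mf m_i(M_i/M_{i-1})_\Omega. \]
Thus $x\notin R_\Omega+\mf m_i^lB_\Omega$, and we can take $I=\bigcap_i\mf m_i^lB_\Omega$.

\emph{Step 2: Passing to smooth points.} Apply de Jong's theorem on alterations \cite{dJ}, over $\overline K$, to a model of $F$ which is projective over $\Spec B$. We obtain a finite extension $K'/K$ in $\Omega$ and a smooth geometrically integral $K'$-variety $X$, whose function field $F'$ is finite over $F$, with a proper surjection $X\to\Spec(B\otimes_KK')$. We are free to enlarge $K'$.

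Since $F/K$ is regular, $B_\Omega$ is a domain, and so embeds into $\Gamma(X_\Omega,\mc O)$. Let $\mf n\supseteq I$ be a maximal ideal of $B_\Omega$. By the theorem on formal functions, the $\mf n$-adic completion $\widehat B$ of $B_\Omega$ embeds into the product of the completed local rings of $X_\Omega$ at the closed points above $\mf n$. The kernels of the maps from $\widehat B$ to finite products of rings $\mc O_{X_\Omega,Q}/\mf m_Q^N$ thus form a downward directed family with zero intersection. By Chevalley's lemma on complete local rings, one of them is contained in $I\widehat B$.

Doing this for each $\mf n$, we find $N\in\nat$ and $\mathbf Q=(Q_1,\dots,Q_r)\in X(\Omega)^r$ such that the kernel of
\[ J_{\mathbf Q}\colon B_\Omega\to\prod_{j=1}^r\mc O_{X_\Omega,Q_j}/\mf m_{Q_j}^N \]
is contained in $I$. Choose $y_1,\dots,y_h\in R$ whose images form a basis of $J_{\mathbf Q}(R_\Omega)$. By Step 1, an element $x\in B$ lies outside $R$ if and only if
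\begin{equation}\label{E:jets}
J_{\mathbf Q}(y_1),\dots,J_{\mathbf Q}(y_h),J_{\mathbf Q}(x)\ \text{ are linearly independent.}
\end{equation}

\emph{Step 3: Passing to rational points.} For each $j$, choose an affine open $X_j\subseteq X$ containing $Q_j$ and, by general linear projection, a finite $K'$-morphism $X_j\to\mathbb A^n$ which is \'etale at $Q_j$. On the \'etale locus $X_j^\circ$, the Taylor coefficients of an element of $B$ in these coordinates are regular functions. So, for each $x\in B$, condition \eqref{E:jets} defines an open $K'$-subvariety of $\prod_jX_j^\circ$.

Let $W$ be the smallest closed $\overline K$-subvariety of this product containing $\mathbf Q$. After enlarging $K'$, it is defined over $K'$ and has a smooth $K'$-point, so $W(K')$ is dense in $W$. Hence $x\in B$ lies outside $R$ if and only if \eqref{E:jets} holds at some point of $W(K')$.

\emph{Step 4: Expressing the test.} For $Q\in X_j^\circ(K')$ we have sets $D_Q\subseteq F'$ with the properties stated in Corollary \ref{C:localrings}. Indeed, if $K$ is perfect, that corollary applies once $K'$ is enlarged to contain a non-square. If $K$ is imperfect, then $K'[X_j]$ is diophantine by Theorem \ref{T:imperfect-algebras}, and we take $D_Q=\mc O_{X,Q}$.

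For $x\in B$, elements $\zeta_\alpha\in K'$, indexed by the $\alpha\in\nat^n$ with $|\alpha|<N$, are the Taylor coefficients of $x$ at $Q$ if and only if
\begin{equation}\label{E:Taylor}
x-\sum_{|\alpha|<N}\zeta_\alpha\tau^\alpha\in\sum_{|\alpha|=N}\tau^\alpha D_Q.
\end{equation}
One implication follows from $\mc O_{X,Q}\subseteq D_Q$. The other follows from $D_Q\subseteq\mc O_v$, where $v$ is the monomial valuation for an ordering which compares total degrees first.

Now consider the set of $x\in F'$ for which there are a point $\mathbf Q'\in W(K')$ and a vector $\zeta$ over $K'$, such that \eqref{E:Taylor} holds at each entry of $\mathbf Q'$ and the vectors $J_{\mathbf Q'}(y_1),\dots,J_{\mathbf Q'}(y_h),\zeta$ are linearly independent. This set is diophantine in $F'$, and it meets $B$ in $B\setminus R$. Its intersection with $F$ is as required.
\end{proof}

\begin{exs}\label{E:fields}
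Theorem \ref{T:main} applies to the following fields $K$.
\begin{enumerate}[(1)]
\item $K=k\laur{s}$, where $k$ is any field of positive characteristic. This includes the local fields of positive characteristic. Imperfect pseudo-algebraically closed fields, in particular imperfect separably closed fields, are also large and imperfect.
\item The large fields of characteristic not $2$ in the classes $\mc K_d$, $d\geq1$, of \cite{DD}. These are admissible with $m=2^{d+1}$. By \cite[Examples 5.4 and Proposition 5.5]{DD}, they include $p$-adic fields, $\cc\laur{s}$, and higher local and pseudo-finite fields of characteristic not $2$.
\item Any large field $K$ of characteristic not $2$ which has finite transcendence degree over an algebraically closed, real closed or $p$-adic field, provided that $K(\sqrt{-1})$ has a finite extension of even degree. By the Tsen--Lang theorem and \cite{Lee}, the dimensions of anisotropic forms over function fields in one variable over $K(\sqrt{-1})$ are bounded. This gives (ii) and the finiteness in (i), and the extension of even degree gives $d\geq1$.
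\end{enumerate}
\end{exs}

\begin{cor}
Let $K$ be a non-archimedean local field. Then $K[T]$ is diophantine in $K(T)$ if and only if $K$ has positive characteristic.
\end{cor}
\begin{proof}
Combine Theorem \ref{T:closure} with \cite[Corollary 1]{Kol}.
\end{proof}

\begin{rem}\label{R:limits}
Largeness cannot be omitted. Let $K=\ff_p(s_1,s_2,\dots)$, an imperfect field. Any finite set of parameters in $K(T)$ is fixed by an automorphism $s_j\mapsto s_j+T^{-1}$, so $K[T]$ is not definable in $K(T)$ at all. Nor can the regularity assumption in Theorem \ref{T:main}(2) simply be dropped. The field $\qq_p$ is not definable in a proper finite extension, since infinite definable subsets of the latter have non-empty interior.

Our methods leave open the perfect large fields which are not admissible. These include all perfect large fields of characteristic $2$, some of which are treated in one variable in \cite{DD}, as well as real closed and algebraically closed fields.
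\end{rem}

\end{document}
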